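# Singlet states and the order of their $N$-partite Bell violations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every pure singlet state of $N$ spin one-half particles is shown to violate a Bell inequality by a factor exponential in $N$. For each spin $j$, a single inequality for $N$-partite expectation functions is constructed which all singlet states, pure or mixed, violate by a factor proportional to $N$. The linear order is optimal, and it persists when the particles are grouped into condensed observables.

## I. Introduction

Singlet states look the same in every reference frame, and there are exponentially many linearly independent ones. Schimpf and Svozil [1] generated an orthonormal basis of them along paths in the diagram of total spin against particle number. They computed the correlations of the singlets of four spin one-half particles, and asked how "condensed" observables, formed by multiplying outcomes, behave with respect to classical locality.

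Since then, Frérot and Roscilde [2] have found Bell inequalities violated by all singlets of spin one-half particles. Frérot and Acín [3] showed that such an inequality can certify the singlet subspace. Müller-Rigat *et al.* [4] found tighter inequalities and treated arbitrary spin. These works use one- and two-body correlations. In the spin one-half families of Refs. [2,4], the singlet value is less than $\pi^2/8$ times the local bound, however large $N$ is.

Exponential violations are known for special states, such as the Greenberger-Horne-Zeilinger states [5,6]. Every entangled pure state violates some inequality [7], but this gives no growth with $N$, and with two settings per observer the violations of correlation inequalities are typically small [8]. Mixed singlets can have bipartite entanglement which diverges with $N$ [9,10]. To our knowledge, no growing Bell violation has been established for all singlets.

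Let $V(\rho)$ be the largest factor by which a state $\rho$ violates a Bell inequality. In the first part of this article we show that every pure singlet state $\psi$ of $N$ spin one-half particles obeys

$$V(\psi)\ge 1.001^N. \tag{1}$$

For real linear combinations of the path states of Ref. [1], the base improves to $1.085$.

In the second part we admit mixed states and arbitrary spin $j$. We show that, for some $c_j>0$ and all $N$ for which singlets exist,

$$c_jN\;\le\;\min_{\rho\ \mathrm{singlet}}V(\rho)\;\le\;\left[\tfrac43j(j+1)+o(1)\right]N. \tag{2}$$

For $j=\frac12$ the right-hand side can be replaced by $N+1$. The lower bound comes from one inequality which does not depend on the state.

## II. Condensed observables and local bounds

Suppose that each of $N$ observers holds $k$ spin one-half particles, with joint spin operator $\mathbf J$. The observer measures them along a unit vector $a$ and multiplies the outcomes. This condensed observable is

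$$\Pi(a)=(a\cdot\sigma)^{\otimes k}.$$

A particle of spin $j$ is the symmetric subspace for $k=2j$, on which $\Pi(a)=(-1)^{j-a\cdot\mathbf J}$. For orthonormal vectors $b,e$, the multiplication rule for Pauli matrices gives

$$\Pi(b)\,\Pi(b\cos\theta+e\sin\theta)=\exp\left[2i\theta\,(b\times e)\cdot\mathbf J\right]. \tag{3}$$

A singlet state is any density operator $\rho$ supported on total spin zero. Since $b\cdot\sigma$ is $i$ times an element of $SU(2)$, it satisfies

$$\rho\,\Pi(b)^{\otimes N}=(-1)^{kN/2}\rho\qquad\text{for every } b. \tag{4}$$

A deterministic local model assigns outcomes $f_i(a)=\pm1$ to observer $i$. A Bell expression $B(f_1,\dots,f_N)$ is affine in each $f_i$ and involves finitely many directions. Its operator $\hat B$ is obtained by substituting $\Pi(a)$ for $f_i(a)$. We put

$$V(\rho)=\sup_B\frac{|\mathrm{Tr}\,\rho\hat B|}{\max_f|B(f)|}.$$

The supremum also extends over expressions for arbitrary local measurements with finitely many outcomes, although our lower bounds use only the $\Pi(a)$. Complex coefficients are allowed, since one may multiply by a phase and take the real part. Integrals over directions are understood as limits of finite sums.

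A mixture of $\rho$, with weight $v$, and any noise admitting a local model remains nonlocal whenever $v>2/[V(\rho)+1]$.

## III. Pure singlet states of spin one-half particles

In this section $k=1$. We play two Bell expressions against each other. The first is strongly violated unless some product operator has a large expectation. In that case, the symmetry of the singlet converts this operator into a second, strongly violated expression.

### A. Two copies of the state

Following the method of Refs. [11,12], we build an expression from the correlations of $\psi$ itself. With the uniform probability measure on the sphere, let $w(f)=3\int a\,f(a)\,da$. Then $|w(f)|\le3\int|a_z|\,da=\frac32$, and the operator belonging to $w(f)$ is $\sigma$.

For $p,q>0$ take

$$B=\langle\psi|\bigotimes_i\left[p+q\,w(f_i)\cdot\sigma\right]|\psi\rangle .$$

As this is affine in each $w(f_i)$, its modulus is at most

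$$\Gamma=\max_{|n_1|=\dots=|n_N|=1}\Bigl|\langle\psi|\bigotimes_i\left(p+\tfrac32q\,n_i\cdot\sigma\right)|\psi\rangle\Bigr| .$$

Its quantum value is an expectation in two copies of $\psi$,

$$Z=\langle\psi\otimes\psi|\bigotimes_i\Bigl(p+q\sum_{\mu=x,y,z}\sigma_\mu\otimes\sigma_\mu\Bigr)|\psi\otimes\psi\rangle .$$

Hence

$$V(\psi)\ge Z/\Gamma. \tag{5}$$

Such two-copy expectations are familiar from quantum weight enumerators [13].

Imagine measuring each particle together with its copy in the Bell basis, and let $N_0$ count the outcomes $|{+-}\rangle-|{-+}\rangle$. Exchanging the two copies acts as $(-1)^{N_0}$ and fixes $\psi\otimes\psi$, so $N_0$ is even. Therefore

$$Z=\mathbb E\left[\lambda_+^{\,N-N_0}\lambda_-^{\,N_0}\right],\qquad\lambda_+=p+q,\quad\lambda_-=|p-3q|. \tag{6}$$

### B. Real coefficients

Choose $p=\frac12$ and $q=\frac13$. Then $\Gamma$ equals the largest squared overlap $G$ of $\psi$ with a product state.

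By Eq. (6), $Z$ is unchanged on passing to $p=\frac34$, $q=\frac1{12}$. Expanded in Pauli matrices, $Z$ is then a sum of nonnegative terms, one of which is $(3/4)^N$. Thus

$$V(\psi)\ge(3/4)^N/G. \tag{7}$$

Now let $\psi$ be a real combination of path states. Its amplitudes are real, and $i\sigma_y\in SU(2)$, so $\psi$ is fixed by time reversal. If $\bigotimes|\chi_i\rangle$ attains $G$, so does the time-reversed state $\bigotimes|\chi_i^\perp\rangle$. The expectation of $\bigotimes|\chi_i\rangle\langle\chi_i^\perp|$ therefore has modulus $G$.

Up to a phase, $|\chi_i\rangle\langle\chi_i^\perp|$ is the operator of $\int_0^{2\pi}e^{i\varphi}f_i(a_\varphi)\,d\varphi/2\pi$, where $a_\varphi$ traverses the great circle orthogonal to the Bloch vector of $\chi_i$. This integral has modulus at most $2/\pi$. The product of the $N$ integrals is Żukowski's expression [6], and it gives

$$V(\psi)\ge(\pi/2)^NG. \tag{8}$$

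Multiplying Eqs. (7) and (8), we obtain

$$V(\psi)\ge(3\pi/8)^{N/2}>1.085^N .$$

For a single path state, $G$ can be estimated directly. Take the product state with "$+$" at every rising step and "$-$" at every falling step. The squared Clebsch-Gordan coefficient is $1$ for a rising step, and $2J/(2J+1)\ge\frac12$ for a step falling from spin $J$. There are $N/2$ falling steps, so Eq. (8) yields $V\ge(\pi^2/8)^{N/2}$.

### C. Arbitrary coefficients

With complex coefficients, time reversal is no longer available, and we use rotations instead. Choose $p=0.3$ and $q=\frac23$, so that $\lambda_+=\frac{29}{30}$ and $\lambda_-=\frac{17}{10}$.

We first bound $Z$. Let $N_1$ count the outcomes $|{+-}\rangle+|{-+}\rangle$. Applying $\sigma_z^{\otimes N}$ to the second copy changes the state at most by a sign and exchanges $N_0$ with $N_1$, so they have the same distribution. With $s=\sqrt{\lambda_-/\lambda_+}$, the inequality of arithmetic and geometric means gives

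$$\mathbb E\,s^{2N_0}\ge\mathbb E\,s^{N_0+N_1}=\sum_{S\subseteq\{1,\dots,N\}}\Bigl(\frac{1+s}2\Bigr)^{N-|S|}\Bigl(\frac{1-s}2\Bigr)^{|S|}\Bigl\langle\prod_{i\in S}\sigma_z^{(i)}\Bigr\rangle^2 .$$

The equality holds because $N_0+N_1$ counts the sites with $\sigma_z\otimes\sigma_z=-1$. Terms with odd $|S|$ vanish by rotational invariance, and the others are nonnegative. Keeping only $S=\emptyset$,

$$Z\ge\left[\tfrac12\left(\lambda_++\sqrt{\lambda_+\lambda_-}\right)\right]^N>1.12429^N. \tag{9}$$

Next, let $n_1,\dots,n_N$ attain $\Gamma$. By Eq. (4), for every unit vector $b$ the expectation of $\bigotimes M_i$ also has modulus $\Gamma$, where

$$M_i=(0.3+n_i\cdot\sigma)(b\cdot\sigma)=c_i+0.3\,b\cdot\sigma+i\sqrt{1-c_i^2}\;e_i\cdot\sigma .$$

Here $c_i=n_i\cdot b$, and $e_i$ is a unit vector orthogonal to $b$. We shall represent each factor with three measurement directions. Drop the index $i$, and suppose $c\ge0$; for negative $c$ the estimates hold with $|c|$.

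For $0<\alpha<1$ put $\beta=\sqrt{1-\alpha^2}$ and $r=0.3/\beta$. Suppose that $R$ satisfies

$$H'\ge0,\qquad u:=\alpha\sqrt H+(1-\alpha)\sqrt{H'}\ge\sqrt{1-c^2}, \tag{10}$$

where $H=R-c^2$ and $H'=R-(c+r)^2$. With $f_\pm=f(\beta b\pm\alpha e)$, define

$$m(f)=c+r\,\frac{f_++f_-}2+i\,\frac{\sqrt{1-c^2}}{u}\left[\bigl(\sqrt H-\sqrt{H'}\bigr)\frac{f_+-f_-}2+\sqrt{H'}\,f(e)\right].$$

Its operator is $M$. Since exactly one of $f_+\pm f_-$ is nonzero,

$$|m(f)|^2\le\max\{(c+r)^2+H',\;c^2+H\}=R .$$

Table I specifies $\alpha$ and a function $R(c)$ which is affine on each of five intervals.

| Interval for $c$ | $\alpha$ | $r$ | $R$ | $u$, rounded down | $\sqrt{1-c^2}$, rounded up |
|---|---|---|---|---|---|
| $[0,0.3]$ | $4/5$ | $1/2$ | 1.06, 1.13 | 1.003, 0.955 | 1, 0.954 |
| $[0.3,0.6]$ | $4/5$ | $1/2$ | 1.13, 1.26 | 0.955, 0.803 | 0.954, 0.8 |
| $[0.6,0.8]$ | $3/5$ | $3/8$ | 1.28, 1.42 | 0.805, 0.609 | 0.8, 0.6 |
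| $[0.8,0.9]$ | $5/13$ | $13/40$ | 1.44, 1.54 | 0.6009, 0.450 | 0.6, 0.436 |
| $[0.9,1]$ | $7/25$ | $5/16$ | 1.55, 1.73 | 0.444, 0.300 | 0.436, 0 |

*Table I. Parameters satisfying Eq. (10). Pairs of numbers refer to the two endpoints of the interval.*

It suffices to check Eq. (10) at the endpoints. Indeed, on each interval $H$ and $H'$ are concave, $D=H-H'$ is affine, and

$$u^2+c^2=R-(1-\alpha)D-\frac{\alpha(1-\alpha)D^2}{H+H'+2\sqrt{HH'}} .$$

The denominator is positive and concave, so the fraction is convex and $u^2+c^2$ is concave.

Applying Jensen's inequality on each interval,

$$\int_0^1\ln R\,dc\le\tfrac1{10}\ln\left(1.095^3\cdot1.195^3\cdot1.35^2\cdot1.49\cdot1.64\right)<\tfrac1{10}\ln10 .$$

For uniformly random $b$, each $|c_i|$ is uniform on $[0,1]$. Hence some $b$ has $\prod_iR(|c_i|)\le10^{N/10}$, and the expression $\prod_im_i(f_i)$ gives

$$V(\psi)\ge10^{-N/20}\,\Gamma. \tag{11}$$

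Multiplying Eqs. (5) and (11) eliminates $\Gamma$. By Eq. (9),

$$V(\psi)^2\ge(1.12429/1.12202)^N>1.001^{2N},$$

which proves Eq. (1).

The growth cannot be faster than exponential. Each of the $4^N$ terms in the Pauli expansion of a state is a multiple, of modulus at most one, of a separable state or of half the difference of two separable states. Thus $V\le4^N$.

## IV. Mixed singlet states of arbitrary spin

Let $k$ be arbitrary. We consider all singlet states with

$$\frac1N\sum_i\mathrm{Tr}\,\rho\,\mathbf J_i^2\ge\eta, \tag{12}$$

for a fixed $0<\eta\le1$. With $\eta=\frac34$ this is automatic for particles of spin $j\ge\frac12$, and for condensed groups of odd size $k$. For even $k$ some such condition is needed, since each group could be a singlet by itself.

By Eq. (4), a singlet has a perfect $N$-partite correlation along every direction. We attach a test to each of about $N$ directions. A singlet passes each test with weight bounded away from zero, whereas the total weight of the tests passed by a local model is bounded.

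Below, $C$ and $c$ denote positive constants depending only on $k$ and $\eta$, and $N$ is large. Bounded $N$ is covered by $V\ge1$.

### A. Operators

Choose unit vectors $a_\nu$ such that evaluation at them is a basis for the linear functionals on homogeneous polynomials of degree $k$ in three variables. The dual basis $\ell_\nu$ satisfies $\Pi(a)=\sum_\nu\ell_\nu(a)\Pi(a_\nu)$. Hence the smooth function

$$\tilde f(a)=\sum_\nu\ell_\nu(a)f(a_\nu)$$

also has the operator $\Pi(a)$.

Let $\Lambda\ge1$ bound $\sum_\nu|\partial_\theta^n\ell_\nu|$ for $n=1,2,3$ along all great circles, where $\theta$ is arc length. Write $\tilde f'(b;e)$ and $\tilde f''(b;e)$ for the derivatives along $b\cos\theta+e\sin\theta$ at $\theta=0$. They are a linear and a quadratic form in $e\perp b$, respectively. Put

$$\gamma=\frac{\eta}{100k^2},\qquad\sqrt\epsilon=\frac{\gamma}{10^4k^2\Lambda},\qquad L=\lceil\sqrt N\rceil,\qquad h=\frac\epsilon L,\qquad\tau=\sqrt\epsilon\,Nh .$$

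For $x\in\mathbb Z^2$, let $|x|$ be the maximum norm and $b_x$ the unit vector along $(hx_1,hx_2,1)$. Radial projection from this plane does not increase lengths, so the angle between $b_x$ and $b_y$ obeys $\theta_{xy}\le\sqrt2\,h|x-y|$. On the grid $X=\{1,\dots,L\}^2$, the cross product also gives $\theta_{xy}\ge h|x-y|/2$.

Define a probability distribution on $\mathbb Z^2$ by $\kappa(\xi)=1/(16|\xi|^3)$ for $1\le|\xi|\le L$, with all remaining mass at $0$. There are $8n$ points of norm $n$, so $\kappa(0)\ge1-\pi^2/12>1/16$. Moreover,

$$\sum_\xi\kappa(\xi)|\xi|^2=\frac L2,\qquad\sum_{w\in\mathbb Z^2}\min\{\kappa(w-x),\kappa(w-y)\}\ge\frac1{16|x-y|} \tag{13}$$

for distinct $x,y\in X$. The second relation holds because at least $(n+1)^2$ points lie within distance $n=|x-y|$ of both $x$ and $y$.

Fix $x\in X$ and write $b=b_x$. Choose an orthonormal basis $e_1,e_2$ of $b^\perp$, and put $e_3=e_1$, $e_4=e_2$ and $e_5=(e_1+e_2)/\sqrt2$. Let $a^*$ denote $a$ rotated by $\pi$ about $b$. We use six linear forms,

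$$
\begin{aligned}
p_t(f)&=\tilde f'(b;e_t)/\Lambda &&(t=1,2),\\
p_t(f)&=-\tilde f''(b;e_t)/\Lambda &&(t=3,4,5),\\
p_6(f)&=\tfrac12\sum_\xi\kappa(\xi)\left[f(b_{x+\xi})+f(b_{x+\xi}^*)\right].
\end{aligned}
$$

In each of them, the absolute values of the coefficients sum to at most one.

For a word $\omega=(t_i,s_i)_{i=1}^N$, with $t_i\in\{1,\dots,6\}$ and $s_i=\pm1$, let

$$S_t=\sum_{i:\,t_i=t}s_i,\qquad Y=\#\{i:(t_i,s_i)=(6,-1)\}.$$

Let $Q$ be the quadratic form on $b^\perp$ with $Q(e_t)=6\Lambda S_t/N$ for $t=3,4,5$. Call $\omega$ *accepted* if $Y\le\tau$ and the smallest eigenvalue of $Q$ satisfies $\lambda_{\min}(Q)\ge2\gamma$. Give accepted words the weight

$$K(\omega)=\phi(S_1)\phi(S_2),\qquad\phi(S)=\left[\frac{\sin(S/4\sqrt N)}{S/4\sqrt N}\right]^4,$$

and all other words the weight zero. The Bell expression is

$$B=\sum_{x\in X}B_x,\qquad B_x=\sum_\omega K(\omega)\prod_{i=1}^N\frac{f_i(b_x)+s_i\,p_{t_i}(f_i)}{12}. \tag{14}$$

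It is permutation invariant, contains only $N$-partite expectation functions, and uses $O(N^2)$ directions per observer. The splitting of $f_i(b_x)$ into parts of equal sign follows the construction of the two-setting inequalities of Refs. [14,15].

### B. Probabilities and expectations

Put $T_t=\Pi(b)\hat p_t$, so that $\|T_t\|\le1$. By Eq. (3),

$$T_t=\frac{2i}\Lambda(b\times e_t)\cdot\mathbf J\quad(t=1,2),\qquad T_t=\frac4\Lambda\left[(b\times e_t)\cdot\mathbf J\right]^2\quad(t=3,4,5).$$

The operator $T_6$ is the $\kappa$-average of $\cos(2\theta_{x,x+\xi}\,n_\xi\cdot\mathbf J)$, with unit vectors $n_\xi$. Thus $T_1$ and $T_2$ are anti-Hermitian, and the others are Hermitian. By Eq. (4),

$$(-1)^{kN/2}\,\mathrm{Tr}\,\rho\hat B_x=\sum_\omega K(\omega)\,\mathrm{Tr}\Bigl[\rho\bigotimes_i\frac{1+s_iT_{t_i}}{12}\Bigr]. \tag{15}$$

We first remove the anti-Hermitian terms. We have $\phi(S)=\mathbb E\,e^{izS}$, where $z$ is a sum of four independent variables, uniform on $[-1/4\sqrt N,\,1/4\sqrt N]$. Fix the types $t_i$, and sum over the signs of the observers of types 1 and 2. On these observers this produces the operator

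$$\mathbb E_{z_1,z_2}\bigotimes_{i:\,t_i\le2}\tfrac16\left(\cos z_{t_i}+iT_{t_i}\sin z_{t_i}\right).$$

The factors are positive and have a common eigenbasis which does not depend on $z_1,z_2$. Average each eigenvalue with its value at $(-z_1,-z_2)$, and bound the average below by the geometric mean. Apart from the $\frac16$, each factor then contributes at least $\sqrt{\cos2z_{t_i}}\ge\sqrt{1-2/N}$. For $N\ge4$ we have $(1-2/N)^{N/2}\ge\frac14$.

The operators of the remaining observers are positive, and acceptance depends only on their signs. Consequently

$$(-1)^{kN/2}\,\mathrm{Tr}\,\rho\hat B_x\ge\tfrac14\Pr(\text{accepted}). \tag{16}$$

The probability refers to an auxiliary measurement in which each observer has the effects $(1\pm T_t)/12$ for $t\ge3$, and $1/6$ for each of $t=1,2$.

From $\|n\cdot\mathbf J\|\le k/2$ and Eq. (13) we get $1-T_6\le k^2h^2L/2$. Hence $\mathbb EY\le k^2\epsilon Nh/24$, and Markov's inequality gives

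$$\Pr(Y>\tau)\le k^2\sqrt\epsilon/24\le\gamma/6\Lambda. \tag{17}$$

To control $Q$, we need the operator inequality

$$8k^2(n\cdot\mathbf J)^2\ge\tfrac5{12}\mathbf J^2-(b\cdot\mathbf J)^2\qquad\text{for unit } n\perp b. \tag{18}$$

To prove it, take $n$ along $z$ and $b$ along the first axis, and let $\chi$ be a unit vector in an irreducible subspace of spin $l\le k/2$. Split $\chi=\chi_0+\chi'$, where $\chi_0$ is its projection onto the kernel of $J_z$. Then

$$\|J_y\chi_0\|^2\le\tfrac12l(l+1),\qquad\|J_y\chi'\|^2\le\tfrac14k^2\|\chi'\|^2\le k^2\|J_z\chi\|^2 .$$

It follows that

$$\|J_y\chi\|^2\le\tfrac76\|J_y\chi_0\|^2+7\|J_y\chi'\|^2\le\tfrac7{12}l(l+1)+7k^2\|J_z\chi\|^2 .$$

Adding $\|J_z\chi\|^2$ to both sides gives Eq. (18).

Now perform the auxiliary measurements in order, and let $\varrho_i$ be the state of observer $i$ conditioned on the earlier outcomes. The form $Q$ is an average of $N$ bounded contributions. The $i$th contribution has the conditional mean

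$$\bar Q_i(e)=4\,\mathrm{Tr}\,\varrho_i\left[(b\times e)\cdot\mathbf J\right]^2 .$$

Martingale differences are orthogonal, so $\mathbb E\|Q-N^{-1}\sum_i\bar Q_i\|\le C/\sqrt N$.

The mean of $\varrho_i$ is the reduced state of $\rho$. This is rotationally invariant, so in it $\langle(b\cdot\mathbf J)^2\rangle=\langle\mathbf J^2\rangle/3$. The concavity of $\lambda_{\min}$ and Eqs. (12) and (18) now give

$$\mathbb E\,\lambda_{\min}(Q)\ge\frac1{2k^2}\Bigl(\frac5{12}-\frac13\Bigr)\eta-\frac C{\sqrt N}\ge4\gamma .$$

Since $\lambda_{\min}(Q)\le6\Lambda$, it follows that $\Pr[\lambda_{\min}(Q)\ge2\gamma]\ge\gamma/3\Lambda$.

Combining this with Eqs. (16) and (17), and summing over the $L^2\ge N$ grid points, we obtain

$$|\mathrm{Tr}\,\rho\hat B|\ge\frac{\gamma}{24\Lambda}\,N. \tag{19}$$

### C. The local bound

Fix a deterministic local model. Then

$$B_x=\prod_if_i(b_x)\cdot\mathbb E_xK,$$

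where under $\mathbb E_x$ the letters of $\omega$ are independent, with probabilities $[1+s\,f_i(b_x)p_t(f_i)]/12$. We shall show that $\sum_x\mathbb E_xK\le C$.

We use two standard bounds [16]. A sum $S$ of $N$ independent variables in $[-1,1]$ obeys $\Pr(|S-\mathbb ES|\ge u)\le2e^{-u^2/2N}$. A sum $Y$ of independent indicators obeys $\Pr(Y\le\mathbb EY/2)\le e^{-\mathbb EY/8}$.

Let $\delta(x,w)$ be the fraction of observers with $f_i(b_x)\ne f_i(b_w)$. This is a pseudometric. Put

$$F_x(a)=\frac1N\sum_if_i(b_x)\tilde f_i(a),$$

and let $g_x$ be the length of the spherical gradient of $F_x$ at $b_x$. The definitions give

$$\bigl\|\mathbb E_x(S_1,S_2)\bigr\|_2=\frac{Ng_x}{6\Lambda},\qquad\mathbb E_xQ=-F_x''(b_x;\cdot),\qquad\mathbb E_xY\ge\frac N{12}\sum_\xi\kappa(\xi)\,\delta(x,x+\xi). \tag{20}$$

Call $x$ *good* if $\lambda_{\min}(\mathbb E_xQ)\ge\gamma$ and $\mathbb E_xY\le2\tau$. If the first condition fails, acceptance requires a deviation of at least $cN$ in one of $S_3,S_4,S_5$. If the second fails, it requires $Y\le\mathbb E_xY/2$, where $\mathbb E_xY>2\tau\ge c\sqrt N$. The points which are not good therefore contribute at most $CNe^{-c\sqrt N}\le C$ in total.

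Let $x\ne y$ be good, and write $\theta=\theta_{xy}$. Multiply the triangle inequality $\delta(x,y)\le\delta(x,w)+\delta(y,w)$ by the minimum in Eq. (13), and sum over $w$. By Eq. (20),

$$\frac{\delta(x,y)}{16|x-y|}\le\frac{48\tau}N=48\sqrt\epsilon\,h,\qquad\text{so that}\qquad\delta(x,y)\le1536\sqrt\epsilon\,\theta .$$

Restrict $F_x$ and $F_y$ to the great circle from $b_x$ to $b_y$, parameterized by arc length from $b_x$. Then

$$F_x''(0)\le-\gamma,\qquad|F_x'''|\le\Lambda,\qquad|F_x'-F_y'|\le2\Lambda\,\delta(x,y).$$

Since $\theta\le2\epsilon$, Taylor's formula yields

$$g_x+g_y\ge F_x'(0)-F_y'(\theta)\ge\theta\left(\gamma-\Lambda\epsilon-3072\Lambda\sqrt\epsilon\right)\ge\frac{\gamma\theta}2\ge\frac{\gamma h|x-y|}4 .$$

Thus two good points can both have small gradients only if they are close.

If there are good points, let $x_0$ minimize $g_x$ among them. A good point at distance $n\ge1$ from $x_0$ has $g_x\ge\gamma hn/8$. By Eq. (20), $|\mathbb E_xS_t|\ge cn\sqrt N$ for $t=1$ or $t=2$.

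Except with probability $2e^{-c^2n^2/8}$, we then have $|S_t|\ge cn\sqrt N/2$, and hence $\phi(S_t)\le(8/cn)^4$. It follows that $\mathbb E_xK\le Cn^{-4}$. There are at most $8n$ points at distance $n$, so

$$\max_f|B(f)|\le C+1+\sum_{n\ge1}8n\cdot Cn^{-4}<\infty,$$

uniformly in $N$.

Together with Eq. (19), this shows that every singlet satisfying Eq. (12) violates the inequality (14) by a factor of at least $cN$. In particular, the lower bound in Eq. (2) holds.

### D. Optimality

Consider $N$ particles of spin $j$, with $Nj$ an integer. Let $\rho_N$ be the equal mixture of all their path states, that is, the normalized projector onto total spin zero. We write it as a difference of separable states, as in the theory of robustness of entanglement [17].

Let $P_m(n)$ project onto the value $m$ of the total spin component along $n$, and let $d_m$ be its rank. It is a sum of product projectors, so $\varsigma_m=\int P_m(n)\,dn/d_m$ is separable. By Schur's lemma, for $m\ge0$ the operator $\int P_m(n)\,dn$ equals $1/(2J+1)$ on total spin $J\ge m$, and vanishes otherwise. Therefore

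$$\rho_N=\frac{d_0\varsigma_0-d_1\varsigma_1}{d_0-d_1},\qquad V(\rho_N)\le\frac{d_0+d_1}{d_0-d_1}.$$

This bound holds for arbitrary local measurements. For $j=\frac12$ we have $d_1/d_0=N/(N+2)$, and the bound is $N+1$. In general,

$$d_m=\frac1{2\pi}\int_{-\pi}^{\pi}\Bigl(\sum_{l=-j}^je^{il\theta}\Bigr)^N\cos m\theta\,d\theta .$$

The modulus of the inner sum has its unique maximum at $\theta=0$, where the sum equals $(2j+1)[1-j(j+1)\theta^2/6+O(\theta^4)]$. Laplace's method gives $1-d_1/d_0\sim3/[2j(j+1)N]$. This proves the upper bound in Eq. (2).

## V. Summary

We have extended the analysis of singlet correlations from four particles to any number, and determined the order of the Bell violation which the singlet property alone guarantees.

For pure states of spin one-half particles it is exponential in $N$. For mixed states of any fixed spin it is exactly of order $N$, and a single inequality achieves this order. The same holds for condensed observables on groups of fixed size, provided the groups carry spin in the sense of Eq. (12). In particular, every spin one-half path state is exponentially nonlocal, while the equal mixture of these states has a violation of order $N$.

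The constants have not been optimized, and the one obtained for Eq. (14) is too small for an experimental test. The best base in Eq. (1), the best constant in Eq. (2), and the analogue of Eq. (1) for higher spin remain open.

## References

[1] M. Schimpf and K. Svozil, "A glance at singlet states and four-partite correlations," arXiv:0901.0882.

[2] I. Frérot and T. Roscilde, "Detecting many-body Bell non-locality by solving Ising models," arXiv:2004.07796.

[3] I. Frérot and A. Acín, "Coarse-grained self-testing," arXiv:2103.11680.

[4] G. Müller-Rigat, A. Aloy, M. Lewenstein, and I. Frérot, PRX Quantum **2**, 030329 (2021), arXiv:2012.08474.

[5] N. D. Mermin, Phys. Rev. Lett. **65**, 1838 (1990).

[6] M. Żukowski, Phys. Lett. A **177**, 290 (1993).

[7] S. Yu, Q. Chen, C. Zhang, C. H. Lai, and C. H. Oh, "All entangled pure states violate a single Bell's inequality," arXiv:1205.1179.

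[8] R. C. Drumond and R. I. Oliveira, "Small violations of full correlation Bell inequalities for multipartite pure random states," arXiv:1209.1755.

[9] A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh, and S. Sahu, PRX Quantum **5**, 040336 (2024).

[10] S. Mo, E. Altman, and S. J. Garratt, "Thermal entanglement transitions from strong SU(2) symmetry," arXiv:2610.00826.

[11] D. Kaszlikowski and M. Żukowski, Phys. Rev. A **61**, 022114 (2000).

[12] K. Nagata, W. Laskowski, M. Wieśniak, and M. Żukowski, Phys. Rev. Lett. **93**, 230403 (2004).

[13] E. M. Rains, IEEE Trans. Inf. Theory **45**, 2361 (1999).

[14] R. F. Werner and M. M. Wolf, Phys. Rev. A **64**, 032112 (2001).

[15] M. Żukowski and Č. Brukner, Phys. Rev. Lett. **88**, 210401 (2002).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[17] G. Vidal and R. Tarrach, Phys. Rev. A **59**, 141 (1999).
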